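\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{tikz}
\tikzset{ext/.style={circle,draw,inner sep=1.6pt},int/.style={circle,draw,fill,inner sep=1.4pt}}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\fGCc}{\mathrm{fGCc}}
\newcommand{\HC}{\mathsf{H}}
\newcommand{\coH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\tc}[1]{\langle #1\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Even graph cohomology cancels exactly on the even pages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in the loop order spectral sequence of the even complex of at least $3$-valent graphs the differential $d_r$ is non-zero if and only if $r$ is even. The vanishing on odd pages extends to the whole dg Lie algebra structure. The non-vanishing comes from a weight system, which shows that the bracket of the loop class $L_{4k+1}$ with the wheel class $\sigma_n$ is non-trivial exactly when $n\geq 4k+1$. In particular, the top degree cohomology is non-zero in all loop orders $6,10,14,\dots$
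\end{abstract}

\maketitle

\section{Introduction}

\subsection{General remarks}

Kontsevich's even graph complex \cite{Kont} is spanned by connected graphs with anticommuting edges, and its differential $\delta$ splits vertices. We write $\GC^3$ for the usual version, in which all vertices are at least $3$-valent, and $\GC$ for the version that admits $2$-valent vertices too. The latter has one more cohomology class for each loop graph $L_{4k+1}$, $k\geq 1$.

Let $\coH^j_g$ be the part of $\coH(\GC^3,\delta)$ with loop order $g$ and $2g+j$ edges. It vanishes unless $0\leq j\leq g-3$. The row $j=0$ is the Grothendieck--Teichm\"uller Lie algebra and contains the wheel classes $\sigma_3,\sigma_5,\dots$ \cite{Will0}. The \emph{top degree} $j=g-3$ consists of $3$-valent graphs modulo the IHX relation.

Khoroshkin, Willwacher and \v{Z}ivkovi\'c \cite{DGC1} deformed the differential to $\delta+\nabla$, where $\nabla$ adds an edge, and proved that $(\GC,\delta+\nabla)$ is acyclic. Filtering by $g$ gives the \emph{loop order spectral sequence} of $\GC$, and likewise of $\GC^3$. Its first page is the graph cohomology, and its differential $d_r$ raises $g$ by $r$. We determine for which $r$ this differential is non-zero.

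\subsection{What is known about the pages}

Willwacher proved that $d_1=d_3=d_5=0$ \cite[Corollary 4.4]{TCon}. Tomorad and \v{Z}ivkovi\'c \cite[Theorem 11]{TZ} then built from hairy graphs another spectral sequence with the same first page, and showed that all its odd differentials vanish. They left open whether it is the loop order spectral sequence \cite[Appendix A]{TZ}.

As for even pages, in $\GC$ the loop $L_{4k+1}$ cancels $\sigma_{2k+1}$ on page $2k$ \cite[Proposition 5]{DGC1}. Within $\GC^3$, non-zero differentials were, to our knowledge, known only on pages $2$ and $4$. It is observed in \cite{DGC1} that $[L_{4k+1},\sigma_n]$ cancels $[\sigma_{2k+1},\sigma_n]$ if both survive long enough, which they do for $k=1$, $n\geq 5$, but also that some of these brackets are exact. Willwacher \cite{Will11} studied the top degree cocycles $X_{4k+2}$ obtained for $n=4k+1$, and showed with the help of a computer that $X_{10}$ cancels $[\sigma_5,\sigma_9]$ on page $4$. For the next case he found $\dim\coH^{11}_{14}\leq 1$ and conjectured equality.

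\subsection{Results}

Our main result, Theorem \ref{thm:main}, is that for $\GC^3$
$$
d_r\neq 0\quad\Longleftrightarrow\quad r\text{ is even}.
$$
Both directions are proved in a stronger form.
\begin{itemize}
\item The spectral sequences of \cite{DGC1} and \cite{TZ} are isomorphic (Theorem \ref{thm:odd}). Moreover, the filtered dg Lie algebra $(\GC,\delta+\nabla)$ has a model in which both the differential and the bracket respect the parity of the loop order (Theorem \ref{thm:Lie}).
\item The class $[L_{4k+1},\sigma_n]$ is non-zero if and only if $n\geq 4k+1$, and then it cancels $[\sigma_{2k+1},\sigma_n]$ on page $2k$. Hence $\coH^{4k-1}_g\neq 0$ for every even $g$ allowed by the degree bound. In particular, all $X_{4k+2}$ are non-trivial.
\end{itemize}

\subsection{Sketch of the proof}

The map $e^\chi$ of \cite{TZ}, which adds hairs in all ways, takes the loop order filtration to the filtration used in that paper. Its leading term is a quasi-isomorphism by a theorem of \v{Z}ivkovi\'c \cite{DGC3}. This short argument settles the odd pages. To include the bracket, we let two copies of $\GC$ act on the decorated graphs of \cite{TZ} and twist the semi-direct product. The construction is motivated by the graph complexes of manifolds from \cite{CW}, in the case of an even-dimensional sphere.

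For the even pages we construct a linear map $\Phi$ from graphs to an exterior algebra $\Lambda[u_0,u_1,\dots]$ that vanishes on $\delta(\GC)$ and on $\nabla(\GC^3)$. It only sees graphs in which all vertices but at most one are $3$-valent. It is an odd version of the $\mathfrak{gl}_N$ weight system \cite{BN}, and uses the contraction rules for the odd trace of the queer matrix algebra, cf.\ Barannikov \cite{Bar1,Bar2}. For actual matrices the odd trace $u_0$ of the identity is zero. It is essential that we keep it as a variable, because $\Phi([L_{4k+1},\sigma_n])$ turns out to be a non-zero multiple of $u_0$.

\subsection*{Structure of the paper}

Section \ref{s:def} fixes conventions and lists the results we quote. Section \ref{s:odd} treats the odd pages. The map $\Phi$ is constructed in Section \ref{s:weight} and evaluated in Section \ref{s:bracket}, and the main theorem follows in Section \ref{s:even}. Appendix \ref{a:pict} displays the first cancellations.

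\subsection*{Declaration of AI usage}

This paper was written by an AI system. Its proofs use no computer calculations.

\section{Graph complexes}
\label{s:def}

The ground field $\K$ has characteristic zero.

\subsection{Graphs as monomials}

For a finite set $V$ take the exterior algebra on generators $e_{vw}=e_{wv}$ of degree $1$, where $v\neq w\in V$. A monomial is a simple graph $\gamma$ on $V$ with ordered edges, and its degree $|\gamma|$ is the number of edges. Elements related by a bijection of vertex sets are identified. Connected graphs span $\fGCc$, and
$$
\GC^3\subset\GC\subset\fGCc
$$
are spanned by those with all valences at least $3$, respectively $2$. These spaces are finite-dimensional in each degree. The loop order is $g=|\gamma|-\#V+1$, and $F^p$ denotes the span of graphs with $g\geq p$. The loop graph is $L_q=e_{01}e_{12}\cdots e_{q-1,0}$. The wheel $\Wh_n$ is $L_n$ with one more vertex, the centre, joined to all others.

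\subsection{The bracket and the differentials}

Let $\rho_{v\to I}$ be the substitution $e_{xv}\mapsto\sum_{w\in I}e_{xw}$. Insertion defines the Lie bracket on $\fGCc$:
\begin{gather*}
\gamma\circ_v\gamma'=\rho_{v\to V(\gamma')}(\gamma)\,\gamma',\qquad
\gamma\bullet\gamma'=\sum_v\gamma\circ_v\gamma',\\
[\gamma,\gamma']=\gamma\bullet\gamma'-(-1)^{|\gamma||\gamma'|}\gamma'\bullet\gamma.
\end{gather*}
With $v'$ a new vertex, splitting and adding an antenna are
$$
s_v\gamma=e_{vv'}\,\rho_{v\to\{v,v'\}}(\gamma),\qquad \alpha_v\gamma=e_{vv'}\gamma,
$$
and we put $\alpha=\sum_v\alpha_v$. The two differentials are
\begin{equation}
\delta\gamma=\frac12\sum_v s_v\gamma-\alpha\gamma,\qquad \nabla\gamma=\sum_{v\neq w}e_{vw}\gamma,
\end{equation}
the last sum being over ordered pairs. We have $\delta=[m,\cdot]$ for $m=-\frac12e_{12}$, where $[m,m]=0$. The map $\nabla$ is a derivation with $\nabla^2=0$ and $\nabla m=0$. Both $\GC$ and $\GC^3$ are dg Lie subalgebras for $\delta$ and for $\delta+\nabla$. We put new edges first, whereas \cite{DGC3,TZ} put them last. Reversing the order of edges translates one convention into the other.

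\subsection{Hairy graphs}

A hair at $v$ is recorded by a commuting variable $\omega_v$ of degree $0$. We write $\partial_v=\partial/\partial\omega_v$, and let $\rho_{v\to I}$ also substitute $\omega_v\mapsto\sum_{w\in I}\omega_w$. Let $\HC$ be the space of series of connected graphs with $g\geq 1$, with any valences and any number $h\geq 0$ of hairs. In \cite{TZ} it is called $\mathrm{B}_{\geq0}\mathrm{H}_{\geq0}\GC[1]$. It carries the operators
\begin{align*}
\delta&=\sum_v\Big(\tfrac12 s_v-e_{vv'}(1+\omega_{v'}\partial_v)\Big),\qquad
\Delta=\sum_{v\neq w}e_{vw}\partial_v,\\
\delta_\Sigma&=\sum_v\Big(\tfrac12 s_v-e_{vv'}\big(\cosh\omega_{v'}+(\sinh\omega_{v'})\partial_v\big)\Big).
\end{align*}
The spectral sequence of \cite{TZ} is that of $(\HC,\delta_\Sigma+\Delta)$, filtered by the \emph{edge-hair excess} $f=g-1+h$. Each term of the differential raises $f$ by a non-negative even number, and the part that preserves $f$ is $\delta+\Delta$.

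\subsection{Results from the literature}

We use the following facts.
\begin{enumerate}
\item[(F1)] The cohomology $\coH(\fGCc,\delta)=\coH(\GC,\delta)$ is the direct sum of $\coH(\GC^3,\delta)$ and the span of the classes $L_{4k+1}$, $k\geq1$. We have $\coH^j_g=0$ for $j<0$. For odd $n\geq 3$ there is a class $\sigma_n\in\coH^0_n$ in which $\Wh_n$ has coefficient $1$ \cite{Will0}.
\item[(F2)] The complex $(\GC,\delta+\nabla)$ is acyclic. In its spectral sequence $L_{4k+1}$ survives to page $2k$, and $d_{2k}L_{4k+1}$ is a non-zero multiple of $\sigma_{2k+1}$ \cite[Corollary 4, Proposition 5]{DGC1}.
\item[(F3)] Every class in $\coH(\GC^3,\delta)$ is represented by a combination of \emph{triconnected} graphs, i.e.\ graphs that stay connected when at most two vertices are removed \cite[Theorem 1.1]{TCon}.
\item[(F4)] The inclusion $(\GC,\delta)\hookrightarrow(\HC,\delta+\Delta)$ is a quasi-isomorphism. This is \cite[Theorem 1.1]{DGC3}, in the form used in the proof of \cite[Theorem 11]{TZ}.
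\end{enumerate}
The coefficient in (F1) does not depend on the representative, since contracting any edge of a wheel produces a double edge. Any choice of the classes $\sigma_n$ will do.

\section{The odd pages}
\label{s:odd}

\subsection{Comparing the two spectral sequences}

For $\gamma\in\GC$ put $\omega=\sum_v\omega_v$ and $e^\chi(\gamma)=e^{\omega}\gamma$, as in \cite{TZ}.

\begin{thm}
\label{thm:odd}
From the first page on, $e^\chi$ is an isomorphism from the loop order spectral sequence of $\GC$ to the spectral sequence of \cite{TZ}. For both $\GC$ and $\GC^3$ we have $d_r=0$ for all odd $r$.
\end{thm}
\begin{proof}
The substitutions $\rho$ take $e^\omega$ to the same exponential on the new vertex set, and each $\partial_v$ fixes it. Therefore $(\delta_\Sigma+\Delta)e^\chi=e^\chi(\delta+\nabla)$. If $\gamma$ has loop order $g$, then $e^\chi(\gamma)$ is the sum of $\gamma$, for which $f=g-1$, and of terms with larger $f$. So $e^\chi$ is a filtered map, up to a shift of indices by one, and its associated graded map is the inclusion in (F4). It is thus an isomorphism on the first page, and hence on all later ones.

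The filtered complex $\HC$ is the direct sum of its parts with even and with odd $f$, so its odd differentials vanish. The same holds for its subcomplex $f\geq1$. By (F1) and (F4), $e^\chi$ maps $\GC^3$ to that subcomplex with an isomorphism on the first page.
\end{proof}

\subsection{An even dg Lie algebra}

Call a dg Lie algebra \emph{even} if its underlying space has an additional grading, by \emph{level}, such that every component of the differential and of the bracket raises the total level by a non-negative even number. It is then filtered by level.

\begin{thm}
\label{thm:Lie}
There are an even dg Lie algebra $\fG$ and a morphism of filtered dg Lie algebras $\pi\colon\fG\to(\GC,\delta+\nabla)$ such that $\gr\pi$ is a quasi-isomorphism.
\end{thm}

We need one lemma. Its proof is the argument with cores and stems of \cite{TW} and \cite[Proposition 7]{TZ}. Let $\HC'\subset\HC$ be the subcomplex for $\delta+\Delta$ in which each vertex has at least two edges and at most one hair.

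\begin{lem}
\label{lem:core}
The inclusion $(\GC,\delta)\hookrightarrow(\HC',\delta+\Delta)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
By (F4) it suffices to treat $\HC'\hookrightarrow\HC$. Fix $f$, so that all spaces are finite-dimensional in each degree. Filtering by $g$ removes $\Delta$. Next filter by the number of vertices in the core, the largest subgraph in which each vertex has at least two edges. For a fixed core we obtain the co-invariants, under its automorphisms, of a tensor product over its vertices of the complex $T$ of rooted hairy trees. The subcomplex $\HC'$ corresponds to the bare root and the root with one hair. We must show that these two trees form a basis of $\coH(T)$.

The stem of a tree is the longest path from the root in which every vertex except the last has no hair and exactly one child. Filter $T$ by the number of edges outside the stem. The remaining differential only lengthens the stem, say from $q$ to $q+1$ edges. If the children and hairs of the last vertex number at least two, all $q+1$ vertices of the stem contribute, with alternating signs. The differential is then an isomorphism for even $q$ and zero for odd $q$, so this part is acyclic. Otherwise the last vertex has no child and at most one hair, and it does not contribute. The differential is then an isomorphism for odd $q$ and zero for even $q$, which leaves the two trees with $q=0$.
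\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lie}]
Let $\fGCc^\pm$ be spanned by connected graphs multiplied by either $\cosh\omega_v$ or $\sinh\omega_v$ for each vertex $v$. Let $\GC^\pm$ be the part in which each vertex has at least two edges. On these spaces
\begin{equation}
\label{eq:chain}
\partial_v^2=1,\qquad \partial_w\,\rho_{v\to I}=\rho_{v\to I}\,\partial_v\quad(w\in I).
\end{equation}
Let $\tau$ be a variable of degree $0$ with $\tau^2=1$. On $\fGCc\oplus\tau\fGCc\oplus\fGCc^\pm[-1]$ define, for $\gamma,\gamma'\in\fGCc$ and $\Gamma,\Gamma_1,\Gamma_2\in\fGCc^\pm$,
\begin{gather*}
[\tau^i\gamma,\tau^j\gamma']=\tau^{i+j}[\gamma,\gamma'],\qquad
[\Gamma,\tau^i\gamma]=\sum_v(\partial_v^i\Gamma)\circ_v\gamma,\\
[\Gamma_1,\Gamma_2]=(-1)^{|\Gamma_1|}\beta_{12}(\Gamma_1\Gamma_2),\qquad
\beta_{12}=\sum_{v\in V(\Gamma_1),\,w\in V(\Gamma_2)}e_{vw}(\partial_v+\partial_w).
\end{gather*}
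Here $|\Gamma|$ is still the number of edges, so $\Gamma$ has degree $|\Gamma|+1$. The last formula is the usual bracket of hairy graphs. Its Jacobi identity holds because $\beta_{12},\beta_{13},\beta_{23}$ anticommute. By \eqref{eq:chain} and the associativity of insertion, the second formula is a right action. It is an action by derivations, since \eqref{eq:chain} shows that $\rho_{v\to I}$ commutes with $\beta_{12}$. So we have a semi-direct product of graded Lie algebras.

Let $\hat\nabla$ be $\tau\nabla$ on the first two summands and $-\Delta$ on the third. It squares to zero. It is a derivation, because
$$
\Delta(\Gamma\circ_v\gamma)=(\Delta\Gamma)\circ_v\gamma+(-1)^{|\Gamma|}(\partial_v\Gamma)\circ_v\nabla\gamma,
$$
and because the part of $\Delta$ that joins $\Gamma_1$ to $\Gamma_2$ is $\beta_{12}$, whose square is zero. Let $\Sigma'$ be the single vertex multiplied by $\sinh$. Then
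$$
[\Sigma',\Sigma']=e_{12}\sinh(\omega_1+\omega_2)=-2[\Sigma',m],\qquad\hat\nabla m=\hat\nabla\Sigma'=0.
$$
Thus $m+\Sigma'$ is a Maurer--Cartan element, and $D=\hat\nabla+[m+\Sigma',\cdot]$ is a differential. Explicitly,
\begin{equation}
\label{eq:D}
\begin{split}
D\gamma&=\delta\gamma+\tau\nabla\gamma+(\sinh\omega)\gamma,\\
D(\tau\gamma)&=\tau\delta\gamma+\nabla\gamma+(\cosh\omega)\gamma,\\
D\Gamma&=-(\delta_\Sigma+\Delta)\Gamma.
\end{split}
\end{equation}
By the addition formulas for $\cosh$ and $\sinh$, the terms of $\delta_\Sigma$ that create a vertex with only one edge cancel on $\GC^\pm$. Hence
$$
\fG=\GC\oplus\tau\GC\oplus\GC^\pm[-1]
$$
is a dg Lie subalgebra. Setting $\pi(\tau^i\gamma)=\gamma$ and $\pi(\Gamma)=0$ defines a morphism to $(\GC,\delta+\nabla)$.

Give $\gamma$ the level $g$, give $\tau\gamma$ the level $g-1$, and give $\Gamma$ the level $g-1$ plus the number of its factors $\sinh$. A substitution $\rho$ raises the number of these factors by non-negative even amounts. Both $\partial_v$ and multiplication by $\tau$ change the level by $-1$ or $+1$. The elements $m$ and $\Sigma'$ have level $0$. The defining formulas now show that $\fG$ is even.

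The map $\pi$ is filtered, and $\gr\pi$ is the projection to the first summand. Taking leading terms, $\cosh\omega_v\mapsto1$ and $\sinh\omega_v\mapsto\omega_v$, identifies $\gr\GC^\pm$ with $\HC'$. By \eqref{eq:D}, the kernel of $\gr\pi$ is then a shifted mapping cone of $\GC\hookrightarrow\HC'$. It is acyclic by Lemma \ref{lem:core}.
\end{proof}

\begin{cor}
On $\coH(\GC,\delta)$ there is an $L_\infty$ structure, filtered quasi-isomorphic to $(\GC,\delta+\nabla)$, whose operations raise the total loop order only by even amounts.
\end{cor}
\begin{proof}
Choose a level-preserving contraction of $\gr\fG$ onto its cohomology, and transfer the structure of $\fG$ along it. The transfer formulas preserve the parity of the level. They are finite sums, since the level is bounded in each degree.
\end{proof}

\section{A weight system}
\label{s:weight}

\subsection{Odd traces}

Consider words in letters, each of which is even or odd. To every word $A$, the empty one included, assign a symbol $\tc{A}$ of parity $|A|+1$, called a \emph{trace}. We work in the supercommutative algebra generated by the traces, subject only to
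$$
\tc{AB}=(-1)^{|A||B|}\tc{BA}.
$$
Traces are extended linearly, and $[A,B]=\ad_AB$ is the supercommutator of words. On expressions containing each of the odd letters $a,b$ exactly once, define the \emph{contraction}
\begin{equation}
\label{eq:kappa}
\kappa_{ab}\big(\tc{aA}\tc{bB}F\big)=\tc{AB}F,\qquad
\kappa_{ab}\big(\tc{aAbB}F\big)=\tc{A}\tc{B}F.
\end{equation}
It is an odd operator. Exchanging $(a,A)$ with $(b,B)$ gives the same sign on both sides of each rule, so $\kappa_{ab}=\kappa_{ba}$.

\begin{lem}
\label{lem:anti}
For distinct odd letters $a,b,c,d$ we have $\kappa_{ab}\kappa_{cd}=-\kappa_{cd}\kappa_{ab}$.
\end{lem}
\begin{proof}
The rules \eqref{eq:kappa} are compatible with moving an odd scalar out of $A$, $B$ or $F$, if $\kappa_{ab}$ and the opening bracket are treated as odd symbols. After multiplying the other odd letters by auxiliary odd scalars, we may therefore assume that all other letters are even. If no trace meets both pairs, the two odd operators act on separate factors and anticommute. Up to the symmetries of the two pairs, five cases remain. In the table, $1,2,3,4$ stand for even words.
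$$
\begin{array}{l|r|r}
 & \kappa_{cd}\kappa_{ab} & \kappa_{ab}\kappa_{cd}\\ \hline
\tc{a1b2c3d4} & -\tc{1}\tc{3}\tc{42} & -\tc{3}\tc{1}\tc{24}\\
\tc{a1c3b2d4} & \tc{3142} & -\tc{2314}\\
\tc{a1c3}\tc{b2d4} & \tc{32}\tc{41} & \tc{14}\tc{23}\\
\tc{a1b2c3}\tc{d4} & -\tc{1}\tc{324} & \tc{1}\tc{243}\\
\tc{a1c3}\tc{b2}\tc{d4} & \tc{3214} & -\tc{1432}
\end{array}
$$
Traces of even words anticommute, so the two entries in each row add up to zero.
\end{proof}

Fix an even letter $\eta$ and put $u_i=\tc{\eta^i}$ for $i\geq0$. These generate an exterior algebra $\Lambda=\Lambda[u_0,u_1,\dots]$.

\subsection{Pointed graphs}

A \emph{pointed graph} is a graph with a distinguished vertex $*$, the \emph{hub}. The other vertices are \emph{inner}, and the edges at the hub are \emph{legs}. A vertex $v'$ created by $s_v$ or $\alpha_v$ is always inner.

We define the \emph{weight} $W(\Gamma)\in\Lambda$ of a pointed graph. It is zero unless all inner vertices are $3$-valent. In that case regard the half-edges as odd letters, and multiply the following factors:
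\begin{itemize}
\item $\tc{a[b,c]}=\tc{abc}+\tc{acb}$ for each inner vertex with half-edges $a,b,c$;
\item $\tc{a\eta}$ for each half-edge $a$ at the hub.
\end{itemize}
All factors are even, and the first is symmetric in $a,b,c$. Then replace each edge $\{a,b\}$ in the monomial $\Gamma$ by $\kappa_{ab}$, and apply the resulting operator to the product. By Lemma \ref{lem:anti} the weight is well defined, and changing the order of contractions only affects its sign. Its degree in $\eta$ is the number of legs.

From \eqref{eq:kappa} we get
\begin{align}
\kappa_{aa'}\big(\tc{aA}\tc{a'\eta}F\big)&=\tc{\eta A}F,\label{eq:leg}\\
\kappa_{aa'}\big(\tc{aA}\tc{a'[c,b]}F\big)&=\pm\tc{b[c,A]}F.\label{eq:step}
\end{align}
In \eqref{eq:step} the letter $b$ is odd, $c$ has either parity, and the sign depends only on parities. Contracting a leg turns the factor of its inner vertex into $\tc{\eta[a,b]}=-\tc{a[\eta,b]}$. Now consider a cycle of inner vertices whose third half-edges carry letters $c_1,\dots,c_q$, each being odd or coming from a contracted leg. By \eqref{eq:step} it contributes
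\begin{equation}
\label{eq:cycle}
\pm\kappa_{ab}\tc{a\,\ad_{c_q}\cdots\ad_{c_1}(b)}.
\end{equation}
In particular, the wheel pointed at its centre has the weight
\begin{equation}
\label{eq:wheel}
W(\Wh_n)=\pm P_n,\qquad P_n=\sum_{i=0}^n(-1)^i\binom ni u_{n-i}u_i.
\end{equation}

\subsection{Reconnecting legs}

Suppose an expression contains the odd letter $c$. For an occurrence of $\eta$, bring the expression to the form $\tc{\eta A}F$ and replace it by $\kappa_{ac}(\tc{aA}F)$, where $a$ is a new odd letter. Let $J_c$ be the sum of these terms over all occurrences.

If the occurrence comes from a leg with inner half-edge $a$, then by \eqref{eq:leg} this operation removes the hub factor of the leg and replaces its contraction by $\kappa_{ac}$. To see this, move that contraction to the leftmost position and back again; the two signs cancel. Thus $J_c$ \emph{detaches one leg from the hub and attaches it to $c$}, in all ways and keeping the order of edges. In particular, the operators $J_c$ commute on such expressions. For legs that must stay in place we use a second even letter $\bar\eta$, which is set equal to $\eta$ at the end.

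On $\Lambda[z]$ define $\tr(z^pU)=u_pU$ for $U\in\Lambda$, and $\cD=\cD_++\cD_-$ by
\begin{equation}
\cD_+(z^pU)=\sum_{i+j=p-1}z^ju_iU,\qquad
\cD_-=\sum_{i\geq1}iz^{i-1}\frac{\partial}{\partial u_i},
\end{equation}
with left derivatives. This is an odd analogue of the Dunkl operator at infinity of \cite{SV}. For a word $A$ without $\eta$ write $\tc{A\mid z^pU}=\tc{A\eta^p}U$.

\begin{lem}
\label{lem:J}
For $F\in\Lambda[z]$ we have $J_c\tc{Ac\mid F}=\tc{A\mid\cD F}$.
\end{lem}
\begin{proof}
An occurrence in $\eta^p=\eta^i\eta\eta^j$ gives $\kappa_{ac}(\tc{a\eta^jAc\eta^i}U)=\tc{A\eta^j}u_iU$. If $U=u_iU'$, then $\tc{Ac\eta^p}U=u_i\tc{c\eta^pA}U'$, and each of the $i$ occurrences in $u_i$ gives $\tc{A\eta^{p+i-1}}U'$.
\end{proof}

\subsection{Splitting vertices}

\begin{lem}
\label{lem:split}
Let $\Gamma$ be any pointed graph.
\begin{enumerate}
\item[(a)] $W(s_v\Gamma)=0$ for every vertex $v$, the hub included.
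\item[(b)] Fix a leg. The terms of $s_*\Gamma$ in which it moves to the new vertex have total weight zero, and so do the terms in which it stays.
\end{enumerate}
\end{lem}
\begin{proof}
Let $v$ be inner. Only the splittings of four half-edges $a,b,c,d$ into two pairs matter. Contracting the new edge gives terms $\tc{[a,b][c,d]}$. Their sum is the sum of $\tc{abcd}$ over all $24$ orders of the letters. It vanishes, since a rotation changes the sign.

Next consider the terms of $s_*\Gamma$ in which the fixed leg moves. We may assume that all inner vertices of $\Gamma$ are $3$-valent and that exactly one more leg moves. Let $a$ be the inner half-edge of the fixed leg. Omit the hub factor of this leg and contract all other edges of $\Gamma$. The result has the form $\sum_p\tc{a\eta^p}U_p$ with $U_p\in\Lambda$. The new vertex, with its leg contracted, contributes $\tc{\bar\eta[a',c]}=\tc{a'c\bar\eta}-\tc{a'\bar\eta c}$. So the total weight is, up to sign,
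$$
J_c\sum_p\big(\tc{\eta^pc\bar\eta}-\tc{\eta^p\bar\eta c}\big)U_p\,\Big|_{\bar\eta=\eta}.
$$
The occurrences of $\eta$ in $U_p$ contribute equally to both terms and cancel. The others give
$$
\sum_p\sum_{i+j=p-1}(u_ju_{i+1}-u_{j+1}u_i)U_p=2u_0\sum_pu_pU_p,
$$
because $\sum_{i+j=p}u_iu_j=0$. Up to sign, $\sum_pu_pU_p$ is $W(\Gamma)$ with the letter $\eta$ of the fixed leg erased. Erasing an even letter commutes with contractions. If we contract that leg first and erase its letter, its inner vertex contributes $\tc{bb'}+\tc{b'b}=0$, where $b,b'$ are the other two half-edges. This proves the first half of (b).

Summing over all legs counts each relevant term of $s_*\Gamma$ twice. This gives (a) for the hub, and with it the second half of (b).
\end{proof}

For a graph $\gamma$ let $\gamma_*$ be the sum of all ways to declare one of its vertices the hub. Define
\begin{equation}
\Phi\colon\GC\to\Lambda,\qquad\Phi(\gamma)=W(\gamma_*).
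\end{equation}
On pointed graphs put $s=s_*+\frac12\sum_{v\neq *}s_v$. Then
\begin{equation}
\label{eq:point}
(\delta\gamma)_*=s(\gamma_*)-(\alpha\gamma)_*.
\end{equation}

\begin{prop}
\label{prop:Phi}
The map $\Phi$ vanishes on $\delta(\GC)$ and on $\nabla(\GC^3)$.
\end{prop}
\begin{proof}
In \eqref{eq:point}, the first term on the right has weight zero by Lemma \ref{lem:split}. The second can only contribute when the hub is the end of the antenna, that is, in degree $1$ in $\eta$. This degree does not occur in $\Phi(\GC)$, so $\Phi(\delta\gamma)=0$. For $\gamma\in\GC^3$, every graph in $\nabla\gamma$ has two vertices of valence at least $4$, and at least one of them is inner.
\end{proof}

\section{Brackets of loops and wheels}
\label{s:bracket}

Throughout this section $\ell=4k\geq4$, the number $n\geq\ell+1$ is odd, and $t=n-\ell+2\geq3$. We prove the following formula.

\begin{prop}
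\label{prop:value}
We have
$$
\Phi\big([L_{4k+1},\sigma_n]\big)=\pm\frac{2(4k+1)\,n\cdot n!}{4^{k-1}\,t!}\;u_0P_t\neq0.
$$
\end{prop}

By Proposition \ref{prop:Phi} the left-hand side depends only on the class $\sigma_n$. Using (F3), represent it by a combination $\psi$ of triconnected graphs. They have $n+1$ vertices and $2n$ edges.

\begin{lem}
\label{lem:shape}
Let $\gamma$ be one of these graphs. If all vertices other than $x$ are $3$-valent, then $\gamma$ is the wheel with centre $x$. If all vertices other than $x$ and $y\neq x$ are $3$-valent, then $x$ and $y$ are adjacent.
\end{lem}
\begin{proof}
In the first case $x$ has valence $4n-3n=n$, so removing it leaves a connected graph with all valences $2$. In the second case the valences of $x$ and $y$ add up to $n+3$. If they were not adjacent, removing them would leave $n-1$ vertices and $n-3$ edges, which is a disconnected graph.
\end{proof}

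\subsection{Reduction to the wheel}

Let $N_q$ be the loop $L_q$ pointed at the vertex $0$, and let $M_q=e_{*0}L_q$. For example,
$$
N_4=
\begin{tikzpicture}[baseline=-.5ex,scale=.5]
\node[ext] (a) at (180:1) {};
\node[int] (b) at (90:1) {};
\node[int] (c) at (0:1) {};
\node[int] (d) at (270:1) {};
\draw (a)--(b)--(c)--(d)--(a);
\end{tikzpicture}
\;,\qquad M_4=
\begin{tikzpicture}[baseline=-.5ex,scale=.5]
\node[ext] (h) at (180:2.2) {};
\node[int] (a) at (180:1) {};
\node[int] (b) at (90:1) {};
\node[int] (c) at (0:1) {};
\node[int] (d) at (270:1) {};
\draw (h)--(a)--(b)--(c)--(d)--(a);
\end{tikzpicture}\;.
$$
For pointed graphs $\Gamma$ and $N$, the insertion $\Gamma\circ_*N$ is pointed at the hub of $N$. Put
$$
R=W(\psi_*\circ_*M_\ell).
$$
Write $\Phi(\psi\bullet L_{\ell+1})=T_1+T_2$, where $T_1$ collects the terms whose hub lies on the inserted loop and $T_2$ the others.

\begin{lem}
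\label{lem:T1}
$T_1=-(\ell+1)R$.
\end{lem}
\begin{proof}
Rotations of $L_{\ell+1}$ are even on edges, so $T_1=(\ell+1)W(\psi_*\circ_*N_{\ell+1})$.

In $(s-\alpha)N_\ell$ the inner vertex $i$ contributes $(-1)^iN_{\ell+1}$, for $1\leq i\leq\ell-1$, and the hub contributes $2N_{\ell+1}+M_\ell$. Hence
$$
(s-\alpha)N_\ell=N_{\ell+1}+M_\ell,
$$
and it suffices to show that $\psi_*\circ_*sN_\ell$ and $\psi_*\circ_*\alpha N_\ell$ have weight zero.

For a vertex $v$ of $N_\ell$ we have $\psi_*\circ_*s_vN_\ell=s_v(\psi_*\circ_*N_\ell)$, so Lemma \ref{lem:split} settles the first element. For the second, $\delta\psi=0$ and \eqref{eq:point} give
$$
\psi_*\circ_*\alpha N_\ell=(s_*\psi_*)\circ_*N_\ell
=(\alpha\psi)_*\circ_*N_\ell-\frac12\sum_{v}s_v(\psi_*\circ_*N_\ell),
$$
where $v$ runs over the inner vertices of $\psi_*$. The sum has weight zero by Lemma \ref{lem:split}. A term of $(\alpha\psi)_*$ has either a $1$-valent inner vertex or a single leg. One leg cannot make all $\ell-1\geq3$ inner vertices of $N_\ell$ $3$-valent, so the weight is zero in both cases.
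\end{proof}

\begin{lem}
\label{lem:T2}
$T_2=-(\ell+1)R$.
\end{lem}
\begin{proof}
For an ordered pair $(x,y)$ of adjacent vertices of a graph $\gamma$ write $\gamma=\gamma_{xy}e_{xy}$. For a pointed graph $N$ with set of inner vertices $I$ put
$$
\Theta(\gamma,N)=\sum_{(x,y)}W\big(\rho_{y\to I}(\gamma_{xy})\,N\big),
$$
where $x$ is identified with the hub of $N$. In $T_2$ the loop is inserted at a vertex $y$, and the hub is another vertex $x$. By Lemma \ref{lem:shape} only adjacent pairs contribute. The edge $e_{xy}$ and the loop together give $\ell+1$ copies of $M_{\ell+1}$, so
\begin{equation}
\label{eq:T2}
T_2=(\ell+1)\,\Theta(\psi,M_{\ell+1}).
\end{equation}

We apply $\Theta(\cdot,M_\ell)$ to the cocycle condition $\frac12\sum_vs_v\psi=\alpha\psi$. All pointed graphs that arise have $2n+\ell+1$ edges and $n+\ell$ inner vertices, so those of non-zero weight have $t\geq3$ legs.

The right-hand side gives zero. Indeed, if the end of the antenna is $x$, there is only one leg. If it is $y$, the $2$-valent vertices of $M_\ell$ stay $2$-valent. Otherwise it is a $1$-valent inner vertex.

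On the left-hand side we sort the terms by the position of the new edge $e_{vv'}$. Whenever it meets $\{x,y\}$, the symmetry between $v$ and $v'$ removes the factor $\frac12$.
\begin{enumerate}
\item The new edge avoids $x$ and $y$. These terms give zero by Lemma \ref{lem:split}(a).
\item The new edge is $e_{xy}$. Since $|\psi|$ is even, moving it to the last place costs no sign. The edges at $v$ are distributed over all vertices of $M_\ell$, and we get $R$.
\item The new edge meets $x$ but not $y$. We get those terms of $s_*\big(\rho_{y\to I}(\psi_{xy})M_\ell\big)$ in which the leg of $M_\ell$ stays. They give zero by Lemma \ref{lem:split}(b).
\item The new edge meets $y$ but not $x$. Since $|\psi_{xy}|$ is odd,
$$
\rho_{y\to I}(s_y\psi_{xy})\,M_\ell=-\rho_{y\to I\cup\{y'\}}(\psi_{xy})\sum_{i\in I}e_{iy'}M_\ell,
$$
and we get $-\sum_{i=0}^{\ell-1}\Theta(\psi,\alpha_iM_\ell)$.
\end{enumerate}
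In the last sum the term $i=0$ vanishes, because the vertex $0$ has valence at least $4$. For $1\leq i\leq\ell-1$ we have
$$
\alpha_iM_\ell=\tfrac12s_iM_\ell+(-1)^iM_{\ell+1},
$$
and $\Theta(\psi,s_iM_\ell)=0$ by Lemma \ref{lem:split}(a). So case (4) contributes $\Theta(\psi,M_{\ell+1})$. Altogether $R+\Theta(\psi,M_{\ell+1})=0$, and \eqref{eq:T2} finishes the proof.
\end{proof}

\subsection{Evaluation on the wheel}

For $p\geq 0$ put $Q_p=\sum_i(-1)^i\binom pi z^{p-i}u_i\in\Lambda[z]$.

\begin{lem}
\label{lem:Dunkl}
For $0\leq 2i<n$ we have
$$
\cD^{2i+1}P_n=\frac{2n\cdot n!}{2^i\,(n-2i)!}\,Q_{n-2i-1}.
$$
For even $p$ we have $\tr Q_p=0$ and $\tr(zQ_p)=\frac12P_{p+1}$.
\end{lem}
\begin{proof}
Define $\K[z]$-linear maps by $\int\mu^i=u_i$ and $\iint\lambda^i\mu^j=u_iu_j$. The second one kills polynomials symmetric in $\lambda,\mu$. We have $Q_p=\int(z-\mu)^p$ and $P_n=\iint(\lambda-\mu)^n$. For even $p$ this gives
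$$
\tr Q_p=\iint(\lambda-\mu)^p=0,\qquad\tr(zQ_p)=\iint\lambda(\lambda-\mu)^p=\tfrac12P_{p+1}.
$$
For a polynomial $\varphi(\lambda,\mu)$ over $\K[z]$ with partial derivatives $\varphi_1,\varphi_2$,
\begin{equation}
\label{eq:Dminus}
\cD_-\iint\varphi=\int\varphi_1(z,\mu)-\int\varphi_2(\mu,z).
\end{equation}
Since $\cD_+P_n=0$ and $n$ is odd, we obtain $\cD P_n=2nQ_{n-1}$.

Let $p\geq2$ be even. Then $\cD_-Q_p=0$, as the $\mu$-derivative of $(z-\mu)^p$ vanishes at $\mu=z$. Therefore
$$
\cD Q_p=\cD_+Q_p=\iint\frac{(z-\mu)^p-(\lambda-\mu)^p}{z-\lambda}.
$$
We have $\cD_+^2=0$, because the $u_i$ anticommute. So by \eqref{eq:Dminus}
$$
\cD^2Q_p=\binom p2Q_{p-2}+p\,Q_{p-2}=\binom{p+1}2Q_{p-2},
$$
and the first formula follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:value}]
Every graph in $L_{\ell+1}\bullet\psi$ has $\ell$ vertices of valence $2$ and is killed by $\Phi$. Lemmas \ref{lem:T1} and \ref{lem:T2} thus give
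$$
\Phi([L_{\ell+1},\psi])=-T_1-T_2=2(\ell+1)R.
$$
By Lemma \ref{lem:shape} we have $R=W(\Wh_n\circ_*M_\ell)$. In a term of non-zero weight, exactly one spoke is attached to each of the vertices $1,\dots,\ell-1$ of $M_\ell$, and the other spokes stay at the hub. Call the half-edges that receive the spokes $c_1,\dots,c_{\ell-1}$. By \eqref{eq:cycle} and \eqref{eq:wheel},
$$
R=\pm J_{c_{\ell-1}}\cdots J_{c_1}(C\,P_n)\big|_{\bar\eta=\eta},\qquad
C=\kappa_{ab}\tc{a\,\ad_{c_{\ell-1}}\cdots\ad_{c_1}\ad_{\bar\eta}(b)}.
$$
Expand the commutators. Each term of $C$ is a product of two traces, formed by the letters to the left and to the right of $b$.

Suppose that the trace without $\bar\eta$ has $q\geq1$ letters, and apply their operators $J$ first. By Lemma \ref{lem:J} we get the factor $\tr(\cD^qP_n)$. For odd $q$ it vanishes by Lemma \ref{lem:Dunkl}. For even $q$ it vanishes too: rotating the trace changes its sign, but only permutes the commuting operators $J$.

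Two terms remain, with all letters on the same side of $b$. On the left side the sign is $+$. On the right side, $\bar\eta$ and the $2k-1$ letters $c_2,c_4,\dots,c_{\ell-2}$ each contribute a minus, so the sign is again $+$. The two terms are
$$
\tc{c_{\ell-1}\cdots c_1\bar\eta}\,u_0+u_0\tc{\bar\eta c_1\cdots c_{\ell-1}}
=u_0\big(\tc{\bar\eta c_{\ell-1}\cdots c_1}+\tc{\bar\eta c_1\cdots c_{\ell-1}}\big).
$$
Lemma \ref{lem:J}, and Lemma \ref{lem:Dunkl} with $i=2k-1$, now give
$$
R=\pm2u_0\tr\big(z\,\cD^{\ell-1}P_n\big)=\pm\frac{n\cdot n!}{4^{k-1}\,t!}\,u_0P_t.
$$
Finally, $t\geq3$ is odd, so $u_0u_1u_{t-1}$ has coefficient $2t\neq0$ in $u_0P_t$.
\end{proof}

\section{The even pages}
\label{s:even}

\begin{thm}
\label{thm:main}
In the loop order spectral sequence of $(\GC^3,\delta+\nabla)$, the differential $d_r$, $r\geq 1$, is non-zero if and only if $r$ is even.

More precisely, let $k\geq1$ and let $n\geq3$ be odd. The class
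$$
[L_{4k+1},\sigma_n]\in\coH^{4k-1}_{n+1}
$$
is non-zero if and only if $n\geq4k+1$. In that case it survives to page $2k$, where its differential is non-zero and is a multiple of $[\sigma_{2k+1},\sigma_n]$.
\end{thm}
\begin{proof}
The odd pages are covered by Theorem \ref{thm:odd}. Put $X=[L_{4k+1},\sigma_n]$. If $n<4k+1$, then $X$ lies above the top degree and is zero. Let $n\geq4k+1$. Then $\Phi(X)\neq0$ and $X\neq0$ by Propositions \ref{prop:Phi} and \ref{prop:value}.

By (F1), the inclusion of $\GC^3$ into the ideal $F^2\GC$ is an isomorphism on all pages from the first on, and on the total cohomology. So the spectral sequence of $\GC$ acts on that of $\GC^3$ by the bracket, and the Leibniz rule holds. All differentials vanish on $\sigma_n$, because $\coH^j_g=0$ for $j<0$. By (F2) we get $d_rX=0$ for $r<2k$, and $d_{2k}X$ is a multiple of $[\sigma_{2k+1},\sigma_n]$.

Suppose that $d_{2k}X=0$. This includes the possibility that $X$ has become zero on that page. The later differentials of $X$ land in rows $j<0$ and vanish as well. Hence there is a $(\delta+\nabla)$-cocycle $\tilde X\in F^{n+1}\GC^3$ of degree $2n+4k+1$ whose leading term represents $X$. For a fixed number of edges, different loop orders contribute to $\Phi$ in different degrees in $\eta$. So $\Phi(\tilde X)\neq0$, and $\tilde X$ is not exact by Proposition \ref{prop:Phi}.

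On the other hand, (F2) gives
$$
\coH^i(\GC^3,\delta+\nabla)\cong\coH^{i-1}(\GC/F^2\GC,\delta).
$$
The right-hand side is spanned by loop classes, and so vanishes for odd $i$. Since $\tilde X$ has odd degree, this is a contradiction.
\end{proof}

\begin{cor}
Let $k\geq1$ and let $g$ be even. Then $\coH^{4k-1}_g\neq0$ if and only if $g\geq4k+2$. For these $g$ the top weight part of $H^{4g-4k-5}(\mathcal M_g;\Q)$ is non-zero, where $\mathcal M_g$ is the moduli space of curves. In particular, $H^{3g-3}(\mathcal M_g;\Q)\neq0$ for $g=6,10,14,\dots$
\end{cor}
\begin{proof}
Take $n=g-1$ in Theorem \ref{thm:main}, and use the degree bound for $g<4k+2$. By \cite[Theorems 1.2 and 1.3]{CGP}, the top weight part of $H^{4g-6-j}(\mathcal M_g;\Q)$ is dual to $\coH^j_g$ over $\Q$.
\end{proof}

\appendix

\section{The picture of the cancellations}
\label{a:pict}

In an even loop order $g\geq8$, Theorem \ref{thm:main} exhibits one commutator in $\coH^0_g$ that is cancelled on page $2k$ for each $1\leq k\leq(g-2)/6$. No later page can cancel anything there, since the source would lie above the top degree. Table \ref{tbl} lists the first cases.

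\begin{table}[h]
$$
\begin{array}{c|ccc}
g & \text{page }2 & \text{page }4 & \text{page }6\\ \hline
8 & [\sigma_3,\sigma_5] & & \\
10 & [\sigma_3,\sigma_7] & & \\
12 & [\sigma_3,\sigma_9] & & \\
14 & [\sigma_3,\sigma_{11}] & [\sigma_5,\sigma_9] & \\
16 & [\sigma_3,\sigma_{13}] & [\sigma_5,\sigma_{11}] & \\
18 & [\sigma_3,\sigma_{15}] & [\sigma_5,\sigma_{13}] & \\
20 & [\sigma_3,\sigma_{17}] & [\sigma_5,\sigma_{15}] & [\sigma_7,\sigma_{13}]
\end{array}
$$
\caption{\label{tbl} Commutators of loop order $g$ and the pages on which they are cancelled.}
\end{table}

The column for page $2$ and the entry $[\sigma_5,\sigma_9]$ agree with \cite{DGC1,TCon,Will11}. The first entry of each column is cancelled by the top degree class $X_{4k+2}$. For page $6$ this is $X_{14}$, and together with the computed upper bound in \cite{Will11} we obtain $\dim\coH^{11}_{14}=1$, as conjectured there.

\end{document}
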